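\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{mydef}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Exceptional sets in homogeneous spaces]{A short proof of the dimension bound for exceptional sets in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Homogeneous dynamics, Open dynamics, Hausdorff dimension, Exponential mixing}
\subjclass[2020]{Primary: 37A17, Secondary: 11K55, 37A25}

\begin{abstract}
Kadyrov showed that, for an exponentially mixing diagonalizable flow on a compact homogeneous space $X$, the points whose trajectories avoid a ball of radius $r$ form a set of Hausdorff codimension at least a constant times
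$$\frac{r^{\dim X}}{\log (1/r)}.$$
We give a short proof. The reduction to unstable leaves and the inductive covering by Bowen balls are replaced by one inequality for the Haar measure of $X$, which follows from the triangle inequality and Fubini's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in open dynamics is to relate the size of a hole to the size of the set of points that never fall into it. We consider this problem on $X=G/\Gamma$, where $\Gamma$ is a uniform lattice in a Lie group $G$ of dimension $m\ge 1$. The flow is left translation by a diagonalizable one parameter subgroup $\{g_t\}$ of $G$. Distances in $G$ and in $X$, both written $d$, come from a right invariant Riemannian metric on $G$, and $\mu$ is the $G$-invariant probability measure on $X$. We write $\nu$ for a Haar measure on the unstable subgroup
$$H=\{g\in G: g_{-n}gg_n\to e \text{ as } n\to\infty\},$$
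and $\|\cdot\|_\ell$ for the $L^2$ Sobolev norm of order $\ell$. The mixing hypothesis is that of \cite{Kad}, and goes back to Kleinbock and Margulis \cite{KleMar}.

\begin{mydef}\label{def:EM}
The flow has \emph{property (EM)} if there are $D,\lambda,k,\ell>0$ for which the following holds. Let $x\in X$, $\psi\in C^\infty(X)$, and let $f\in C_c^\infty(H)$ be supported in a ball of $G$ on which $g\mapsto gx$ is injective. Then for all $t\ge0$
$$\left|\int_H f(h)\psi(g_thx)\,d\nu(h)-\int_H f\,d\nu\int_X\psi\,d\mu\right|\le {\rm const}(f,\psi)\,e^{-\lambda t},$$
where ${\rm const}(f,\psi)=D\|f\|_\ell\|\psi\|_\ell\left(\max_X\|\nabla\psi\|\int_H|f|\,d\nu\right)^k$.
\end{mydef}

Let $B^X(x,r)$ be the open ball of radius $r$ about $x\in X$, let $B^X(r)=B^X(e\Gamma,r)$, and let $B^G(r)$ be the open ball about $e$ in $G$. Choose $r_0\in(0,1)$ so that all the maps $g\mapsto gx$, $x\in X$, are injective on $B^G(r_0)$, and so that $\mu(B^X(r_0))<1$. The last condition is implicit in \cite{Kad}, since without it the bound below would tend to $-\infty$ as $r\to r_0$. We prove the following theorem of Kadyrov \cite[Theorem~1.2]{Kad}.

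\begin{thm}\label{thm:main}
If the flow has property (EM), then there is $C>0$ such that, for all $x_0\in X$ and $r\in(0,r_0)$, the Hausdorff dimension of
\begin{equation}\label{eqn:exceptional}
\{x\in X: g_tx\notin B^X(x_0,r)\text{ for all }t\ge0\}
\end{equation}
does not exceed
$$\dim G+C\frac{\mu(B^X(r))}{\log\mu(B^X(r))}.$$
\end{thm}

The proof in \cite{Kad} builds on work of Broderick and Kleinbock \cite{BK}, and was extended to other holes and to noncompact spaces by Kleinbock and Mirzadeh \cite{KM20,KM22}. In this approach one restricts to an $H$-orbit, covers the surviving points inductively by Bowen balls, covers these by round balls, and returns to $X$ through the local product structure of $G$. The induction is delicate. Each step gains only a factor $1-cr^m$, so no constant factor may be lost to overlaps. In \cite{KM20,KM22} this is ensured by using the tessellations of $H$ from \cite{KleMar} and counting the tiles that meet a boundary.

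We need none of these steps. We let the hole have a margin of error that shrinks exponentially into the past, at the rate at which the backward flow contracts $H$. Moving a point along $H$ then costs no more than the margin allows, and the Haar measure of the survivors satisfies a recursion with no error term. This is Lemma~\ref{lem:step}, and it is the contribution of this note.

The other two ingredients are known, and we include their proofs. The use of (EM) at a time of order $\log(1/r)$ is taken from \cite{BK,Kad}. The passage from exponential decay of volume to a dimension bound, by way of a Lipschitz constant, appears for example in \cite{GW,KR}. We also mention the recent related work of Kim and Mor \cite{KimMor}, who use effective equidistribution of $H$-orbits to prove exponential large deviation estimates for $\mu$.

In \S~\ref{sec:aux} we prove a dimension estimate that involves no mixing assumption. In \S~\ref{sec:proof} we verify its hypothesis using (EM).

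\section{Auxiliary results}\label{sec:aux}

We write $a\ll b$ or $b\gg a$ if $a\le Cb$ with $C$ depending only on the data fixed above, and in particular not on $r$ or $x_0$. Since $X$ is a compact manifold and $\mu$ has a smooth positive density, $r^m\ll\mu(B^X(x,r))\ll r^m$ for $r\in(0,1)$. The empty set has dimension $-\infty$.

We use two elementary properties of the flow. The eigenvalues of $\Ad(g_1)$ on the Lie algebra $\mathfrak h$ of $H$ have modulus greater than one. Hence there is $\alpha>0$ with $|\Ad(g_{-s})v|\ll e^{-\alpha s}|v|$ for $v\in\mathfrak h$ and $s\ge0$. By right invariance, $d(g_{-s}\exp(v)x,g_{-s}x)\le|\Ad(g_{-s})v|$. So we may fix a neighborhood $V\subset B^G(r_0)$ of $e$ in $H$ such that
\begin{equation}\label{eqn:contract}
d(g_{-s}hx,g_{-s}x)\le\tfrac12e^{-\alpha s}\qquad(h\in V,\ x\in X,\ s\ge0).
\end{equation}
Also, left translation by $g$ is $\|\Ad(g)\|$-Lipschitz, so for some $\beta\ge\alpha$
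\begin{equation}\label{eqn:lip}
d(g_sx,g_sy)\le e^{\beta s}d(x,y)\qquad(x,y\in X,\ s\ge0).
\end{equation}

\begin{prop}\label{prop:dim}
Let $K\subset X$, let $\sigma$ be a Borel probability measure on $V$, and let $p,t>0$ with $e^{-\alpha t}\le\frac12$. Suppose that
\begin{equation}\label{eqn:hit}
\sigma\{h: d(g_thx,K)>e^{-\alpha t}\}\ge p\qquad\text{for every }x\in X.
\end{equation}
Then the Hausdorff dimension of $E(K):=\{x\in X: g_sx\in K\text{ for all }s\ge0\}$ is at most $m-p/(2\beta t)$.
\end{prop}

For $T\ge0$ consider the closed set
$$A_T=\{x\in X: d(g_{-s}x,K)\le e^{-\alpha s}\text{ for all }s\in[0,T]\}.$$
We obtain the proposition by iterating the next inequality.

\begin{lem}\label{lem:step}
Under the hypotheses of Proposition~\ref{prop:dim}, for every $T\ge0$
$$\mu(A_{T+2t})\le(1-p)\,\mu(A_T).$$
\end{lem}

\begin{proof}
Let $x\in X$ and $h\in V$, and suppose that $g_{2t}hx\in A_{T+2t}$. Flowing this point backward for time $t$ gives
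$$d(g_thx,K)\le e^{-\alpha t}.$$
Flowing it backward for time $s+2t$, where $s\in[0,T]$, and using \eqref{eqn:contract} gives
$$d(g_{-s}x,K)\le d(g_{-s}x,g_{-s}hx)+d(g_{-s}hx,K)\le\tfrac12e^{-\alpha s}+e^{-\alpha(s+2t)}\le e^{-\alpha s},$$
so that $x\in A_T$. These two conclusions and \eqref{eqn:hit} show that, for every $x\in X$,
$$\sigma\{h: g_{2t}hx\in A_{T+2t}\}\le(1-p)\,1_{A_T}(x).$$
Now integrate over $x$. Each map $x\mapsto g_{2t}hx$ preserves $\mu$, so by Fubini's theorem the left side has integral $\mu(A_{T+2t})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Let $j$ be a positive integer, and put $T=2tj$, $\delta=e^{-\beta T}$ and $\theta=p/(2\beta t)$. If $d(x,y)<\delta$ for some $y\in E(K)$, then by \eqref{eqn:lip}
$$d(g_{T-s}x,K)\le d(g_{T-s}x,g_{T-s}y)\le e^{-\beta s}\le e^{-\alpha s}\qquad(0\le s\le T),$$
that is, $g_Tx\in A_T$. By Lemma~\ref{lem:step}, the open $\delta$-neighborhood of $E(K)$ therefore has measure at most
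$$\mu(A_T)\le(1-p)^j\le e^{-pj}=\delta^\theta.$$
Take a maximal $2\delta$-separated subset of $E(K)$. The $\delta$-balls about its points are disjoint and lie in this neighborhood, so it has $\ll\delta^{\theta-m}$ points. The $2\delta$-balls about them cover $E(K)$. Letting $j\to\infty$, we find that $E(K)$ has Hausdorff dimension at most $m-\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to check \eqref{eqn:hit} when $K$ is the complement of a ball. As $\sigma$ is at our disposal, we can give it a fixed smooth density, and then one application of (EM) to a bump function is enough.

\begin{prop}\label{prop:measure}
Assume property (EM). There are a Borel probability measure $\sigma$ on $V$ and constants $c>0$, $L\ge1/\alpha$ such that, for all $x,x_0\in X$ and $r\in(0,1)$, and with $t=L\log(2/r)$,
$$\sigma\{h: g_thx\in B^X(x_0,r/2)\}\ge cr^m.$$
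\end{prop}

\begin{proof}
Fix a nonnegative $f\in C_c^\infty(H)$ supported in $V$ with $\int f\,d\nu=1$, and let $d\sigma=f\,d\nu$. Fix $\rho\in(0,r_0/2)$ such that $\exp$ is a diffeomorphism of the ball $\{|v|<2\rho\}$ in the Lie algebra $\mathfrak g$ of $G$ onto its image. Fix also a nonzero smooth function $\phi:\mathfrak g\to[0,1]$ supported in $\{|v|<\rho\}$.

The map $v\mapsto\exp(v)x_0$, $|v|<2\rho$, is a chart of $X$ in which the metric and $\mu$ do not depend on $x_0$. Set $\psi(\exp(v)x_0)=\phi(v/r)$ in this chart, and $\psi=0$ elsewhere. Then $\psi$ is smooth, $0\le\psi\le1_{B^X(x_0,r/2)}$, and the derivatives of $\psi$ of order $i$ are $O_i(r^{-i})$. Consequently
\begin{equation}\label{eqn:bump}
\int_X\psi\,d\mu\ge2cr^m\qquad\text{and}\qquad{\rm const}(f,\psi)\le Mr^{-N}
\end{equation}
for some $c,M,N>0$ independent of $r$ and $x_0$. By (EM),
$$\sigma\{h: g_thx\in B^X(x_0,r/2)\}\ge\int_Hf(h)\psi(g_thx)\,d\nu(h)\ge2cr^m-Mr^{-N}(r/2)^{\lambda L}.$$
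The right side is at least $cr^m$ if we take $L\ge1/\alpha$ so large that $\lambda L\ge m+N$ and $2^{\lambda L}\ge M/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set \eqref{eqn:exceptional} is $E(K)$ for $K=X\setminus B^X(x_0,r)$. Let $t=L\log(2/r)$, so that $e^{-\alpha t}\le r/2\le\frac12$. Every point of $B^X(x_0,r/2)$ is at distance greater than $r/2$ from $K$. Thus Proposition~\ref{prop:measure} gives \eqref{eqn:hit} with $p=cr^m$, and by Proposition~\ref{prop:dim} the Hausdorff dimension of $E(K)$ is at most
$$m-\frac{c}{2\beta L}\cdot\frac{r^m}{\log(2/r)}.$$
Finally, $b=\mu(B^X(r))$ satisfies both $b\ll r^m$ and $b\le\mu(B^X(r_0))<1$. Hence $\log(1/b)\gg\log(2/r)$ for all $r\in(0,r_0)$, and so $r^m/\log(2/r)\gg b/\log(1/b)$. The theorem follows.
\end{proof}

\begin{remark}
The formula for ${\rm const}(f,\psi)$ in Definition~\ref{def:EM} is quoted from \cite{Kad}. It does not scale linearly with $f$ and $\psi$, but we take no advantage of this: only the polynomial bound in \eqref{eqn:bump} is used. The proof works equally well with the constant $D\|f\|_{C^\ell}\max(\|\psi\|_{C^1},\|\psi\|_\ell)$ and with $t$ restricted to be large. In that form the hypothesis holds for every exponentially mixing diagonalizable flow on $X$, see \cite[\S 2]{KM20}.
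\end{remark}

\begin{remark}
The scales $\delta$ in the proof of Proposition~\ref{prop:dim} form a geometric sequence. So the bound in Theorem~\ref{thm:main} also holds for the upper box dimension of the set \eqref{eqn:exceptional}.
\end{remark}

\end{document}
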